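# Complete Classification of Charged Particle Orbits in the Born-Infeld Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the radial motion of massive test particles, with arbitrary electric and magnetic charges, in the Einstein-Born-Infeld black hole. No approximation in the Born-Infeld parameter $b$ is made. The radial function is transcendental, and we prove that it has at most seven zeroes. If $2bQ\ge1$, where $Q$ is the charge of the black hole, at most five of them lie outside the event horizon. Both bounds are attained. Exactly fifteen non-degenerate orbit configurations occur, six of which have no counterpart in the Schwarzschild or Reissner-Nordström black holes. In particular, three separate bound orbits with the same energy, angular momentum and charges can coexist outside the horizon.

## I. Introduction

In 1934 Born and Infeld (BI) introduced an electrodynamics with a maximal field strength $b$, in which a point charge has finite energy [1]. The theory later reappeared in the low energy description of open strings and D-branes [2]. Coupled to gravity, it gives the Einstein-Born-Infeld (EBI) black hole [3]. This deformation of the Reissner-Nordström (RN) solution has one or two horizons, depending on its mass and charge [4,5].

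For the RN black hole, the motion of dyonic test particles was classified by Grunau and Kagramanova [6]. The radial function is a quartic polynomial and there are five non-degenerate configurations of orbits. None contains more than one bound orbit outside the horizon (see also [7]).

For the EBI black hole, Bretón studied the effective potentials for selected parameters [8]. The work closest to ours is that of Linares, Maceda and Martínez-Carbajal [9]. They separated the equations for dyonic particles, compared the potentials with the RN ones graphically, and integrated two quartic approximations of the radial equation. Later studies treat static equilibria [10], photon spheres [11] and neutral orbits in a modified gravity theory [12]. Several potential wells have been found in other nonlinear electrodynamics [13–15]. For the BI theory itself, we know of no bound on the number of turning points of a charged particle, and hence of no complete list of orbits.

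The aim of this paper is to obtain that list. We use the electrostatic potential as the radial coordinate. Three derivatives then remove the energy and the charges of the particle, and a fourth removes the mass of the black hole together with the elliptic integral. Removing transcendental terms by Rolle's theorem is a classical device [16]. The main work is to count the zeroes of the remaining algebraic function sharply.

The paper is organised as follows. Secs. II and III recall the spacetime and the equations of motion. In Sec. IV we state the classification and prove the upper bounds, and in Sec. V we construct every configuration that they allow. Some remarks follow in the Conclusions. Geometrical units are used.

## II. EBI Spacetime

### A. EBI black hole

Let $Q_e$ and $Q_m$ be the charges of the black hole, with $Q=(Q_e^2+Q_m^2)^{1/2}>0$, and let $0<b<\infty$. We take $r_0=\sqrt{Q/b}$ as the unit of length, so that $b=Q$, and define

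$$\beta=2bQ=2Q^2,\qquad w=\sqrt{1+r^4},\qquad \eta=w-r^2,\qquad I(r)=\int_r^\infty\frac{ds}{\sqrt{1+s^4}} .$$

The metric is [3,9]

$$ds^2=-\Delta\,dt^2+\frac{dr^2}{\Delta}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad \Delta=1-\frac{2\mathcal M}{r},$$

$$\mathcal M(r)=M-Q^2\int_r^\infty\eta\,ds=M-\frac{Q^2}{3}\,(2I-r\eta).\tag{1}$$

We also need the constant $\omega$ and the marginal mass $M_m$,

$$\omega=I(0)=\frac{\Gamma(1/4)^2}{4\sqrt\pi}=1.854\ldots,\qquad M_m=\frac{\beta\omega}{3}.$$

### B. Horizons and extreme black holes

Eq. (1) gives

$$r\Delta=2(M_m-M)+\int_0^r(1-\beta\eta)\,ds .\tag{2}$$

Since $\eta$ decreases from 1 to 0, the function $r\Delta$ is strictly convex. For $\beta>1$ it has a minimum where $\beta\eta=1$, and this minimum vanishes at the extreme mass $M_{ex}<M_m$. We recover the known alternatives [4,5]:

- There is **one horizon** $r_+$ if $M>M_m$, or if $M=M_m$ and $\beta>1$.
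- There are **two horizons** $r_-\le r_+$ if $\beta>1$ and $M_{ex}\le M<M_m$. The extreme case is included here.
- Otherwise the singularity is naked.

By convexity, $\beta\eta\le1$ for $r\ge r_+$ and $\beta\eta\ge1$ for $r\le r_-$.

## III. The geodesic equation

Consider a massive particle with electric and magnetic charges $q$ and $g$ per unit mass. Put $e=Q_eq+Q_mg$ and $\Delta_g=Q_mq-Q_eg$. In Mino time, $d\tau=r^2d\gamma$, the Hamilton-Jacobi equation separates into [6,9]

$$\Big(\frac{dr}{d\gamma}\Big)^2=R:=r^4(E-eI)^2-r^2\Delta\,(r^2+k),\qquad \frac{dt}{d\gamma}=\frac{r^2(E-eI)}{\Delta},\tag{3}$$

$$\Big(\frac{d\theta}{d\gamma}\Big)^2=k-\frac{(L+\Delta_g\cos\theta)^2}{\sin^2\theta},\qquad \frac{d\phi}{d\gamma}=\frac{L+\Delta_g\cos\theta}{\sin^2\theta}.\tag{4}$$

Here $E$ and $L$ are the specific energy and axial angular momentum, and $k$ is the separation constant. Positive $e$ means repulsion.

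By Eq. (1), $R$ is a non-constant polynomial in the elliptic integral $I$ with algebraic coefficients. It is therefore transcendental, and there is no degree to bound its number of zeroes.

The map $x=I(r)$ is an analytic, decreasing change of coordinate from $0<r<\infty$ onto $0<x<\omega$. A prime will denote $d/dx=-w\,\partial_r$, and we write $x_\pm=I(r_\pm)$. Define

$$P=\Delta\Big(1+\frac{k}{r^2}\Big),\qquad \lambda=E-ex,\qquad U=-\frac{R}{r^4}=P-\lambda^2 .$$

Since $\lambda^2$ is quadratic in $x$,

$$U'''=P''' .\tag{5}$$

## IV. Classification of geodesics

### A. The $\theta$-motion

Eqs. (4) do not contain $b$, so the angular motion is the one classified in [6]. It requires $k\ge0$. Every triple $(E,e,k)$ with $k\ge0$ is allowed.

### B. The $r$-motion

Motion takes place where $R\ge0$. Note that $R>0$ wherever $\Delta<0$, and $R\ge0$ on a horizon. Let $n_+$ be the number of zeroes of $R$ in $r>r_+$, and $n_-$ the number in $0<r<r_-$. Zeroes are always counted with multiplicity. We call a configuration *regular* if all positive zeroes are simple and none lies on a horizon.

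As in [6], BO and EO denote bound and escape orbits outside $r_+$. Many-world bound orbits (MBO) and two-world escape orbits (TEO) cross both horizons. Terminating orbits end at $r=0$, and are either bounded (TBO) or extend to infinity (TEO$_0$).

**Theorem.** *For all $E$, $e$ and $k\ge0$ the following hold.*

1. *$R$ has at most seven positive zeroes. This is also true for naked singularities.*
2. *For a black hole with $2bQ\ge1$, we have $n_+\le5$.*
3. *With two horizons, $n_-\le3$, and $n_-=3$ implies $n_+=0$.*
4. *If $r_+^4\ge\frac{10}{3}\,Q^2/b^2$, then $n_+\le3$. This covers every black hole with $bQ\ge2$ or $bM\ge2$.*

*The regular configurations that occur among EBI black holes are exactly the fifteen in Table I. The values $n_+=6$ and $n_+=7$ occur, for suitable masses, whenever $2bQ$ is less than 1 and sufficiently close to it.*

| $n_+$ | One horizon | Two horizons, $n_-=1$ | Two horizons, $n_-=3$ |
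|---|---|---|---|
| 0 | TEO$_0$ | TEO | TEO, bound orbit inside $r_-$ |
| 1 | TBO | MBO | impossible |
| 2 | TBO, EO | MBO, EO | impossible |
| 3 | TBO, BO | MBO, BO | impossible |
| 4 | **TBO, BO, EO** | **MBO, BO, EO** | impossible |
| 5 | **TBO, 2 BO** | **MBO, 2 BO** | impossible |
| 6 | **TBO, 2 BO, EO** | impossible | impossible |
| 7 | **TBO, 3 BO** | impossible | impossible |

*Table I. Regular orbit configurations. Those in boldface occur in neither the Schwarzschild nor the RN black hole.*

With two horizons, $U\to+\infty$ as $r\to0$, so $n_-$ is odd in a regular configuration. Statements 1–3 therefore exclude everything that is not in the table. We prove statements 1–4 in the rest of this section.

### C. Reduction to an algebraic function

It is convenient to use $c=r^2/w$, which increases from 0 to 1 with $r$. Then

$$w=(1-c^2)^{-1/2},\qquad r^2=cw,\qquad \eta=w(1-c),\qquad r\partial_r=2c(1-c^2)\,\partial_c .$$

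From $\partial_r\mathcal M=Q^2\eta$ and $\partial_r\eta=-2r\eta/w$ we obtain

$$P'''=-w\big[w^2\partial_r^3+6r^3\partial_r^2+6r^2\partial_r\big]P=\frac{12w}{r^6}\,J,\qquad J=2kr-\mathcal MN+Q^2rH,\tag{6}$$

where

$$N=r^2+k(10+r^4),\qquad H=\frac{kw\,(18+8c-13c^2-4c^3)}{3(1+c)}+\frac{c\,(3+5c+4c^2)}{3(1+c)^2}.$$

Both $N$ and $H$ are positive, and

$$J/N\to M_m-M\qquad(r\to0).\tag{7}$$

One more derivative eliminates $\mathcal M$:

$$Z:=N^2\partial_r(J/N)=(2k+Q^2H)(N-r\partial_rN)+Q^2N\,(r\partial_rH-\eta N).$$

Collecting powers of $k$ gives

$$Z=\Lambda+Q^2(k^2a_2+ka_1+a_0),\qquad \Lambda=k^2(20-6r^4)-2kr^2,\tag{8}$$

with

$$a_2=w^3(-40+72c^2-10c^4-24c^6),\qquad a_1=\frac{w^2c\,p}{3(1+c)^2},\qquad a_0=\frac{2wc^4(3-8c-4c^2)}{3(1+c)^2},$$

$$p=12+24c+90c^2-204c^3-192c^4+160c^5+80c^6 .$$

Let $\#$ denote the number of zeroes in $r>0$. Rolle's theorem and Eq. (5) give

$$\#R\le\#J+3\le\#Z+4.\tag{9}$$

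Introducing $z_2=a_2+40-12r^4$ and $z_1=a_1-4r^2$, we can also write

$$Z=(1-\beta)\Lambda+Q^2(k^2z_2+kz_1+a_0).\tag{10}$$

We shall need some expansions in $c$, all convergent for $|c|<1$. The ending "$-\cdots$" means that **every omitted coefficient is non-positive**. The coefficients $1,\frac12,\frac38,\frac5{16},\ldots$ of $w$ in powers of $c^2$ are positive and decreasing. Hence

$$(20-6r^4)/w=w(20-26c^2)=20-16c^2-\tfrac{11}{2}c^4-\tfrac72c^6-\tfrac{85}{32}c^8-\cdots .$$

Using also $w^2=\sum_{n\ge0}c^{2n}$, we find

$$\begin{aligned}
a_2/w&=-40+32c^2+22c^4-2\sum_{n\ge3}c^{2n},\\
z_2/w&=11c^4-9c^6-\sum_{n\ge4}d_nc^{2n},\qquad d_4=\tfrac{117}{16},\quad d_n>2,\\
w^2p&=12+24c+102c^2-180c^3-90c^4-20c^5-\cdots .
\end{aligned}\tag{11}$$

The signs of the $a_i$ are as follows.

- We have $a_2<0$ everywhere. Indeed, $-40+72u-10u^2-24u^3$ is concave for $u\ge0$, and its tangent at $u=7/8$ is $-\frac3{16}-\frac58u$.
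- We have $a_1<0$ for $c\ge4/5$. This follows from Eq. (11), because there $12c^{-3}+24c^{-2}+102c^{-1}<189<180+90c$.
- The function $a_0$ has a single simple zero, at $c=(\sqrt7-2)/2<1/3$, where it passes from positive to negative.

If $r^4\ge10/3$, then $c>4/5$ and $\Lambda\le0$. Therefore

$$Z<0\qquad\text{for }r^4\ge10/3.\tag{12}$$

For $k=0$ we have $Z=Q^2a_0$, so Eq. (9) gives $\#R\le5$. To prove statements 1 and 2 we may thus assume $k>0$.

### D. The number of turning points

#### 1. Case $2bQ<1$

We use Descartes' rule for power series [17]. It states that a real power series convergent on $(0,1)$ has no more zeroes there than there are sign changes in its sequence of coefficients.

Multiplying the second line of Eq. (11) by $w$ and using $11<9+d_4$ gives $z_2=11c^4-\frac72c^6-\cdots$. We then have

$$\begin{aligned}
(1+c)^2\Lambda&=k^2\Big(20+40c+14c^2-12\sum_{n\ge3}c^n\Big)\\
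&\quad+k\big(-2c-4c^2-3c^3-2c^4-\tfrac74c^5-\tfrac32c^6-\cdots\big),\\
(1+c)^2z_2&=11c^4+22c^5+\tfrac{15}2c^6-7c^7-\cdots,\\
(1+c)^2z_1&=28c^3-64c^4-\tfrac{67}2c^5-\tfrac{29}3c^6-\cdots,\\
(1+c)^2a_0&=2c^4-\tfrac{16}3c^5-\tfrac53c^6-\cdots .
\end{aligned}\tag{13}$$

Put $\epsilon=1-\beta>0$ and $(1+c)^2Z=\sum C_nc^n$. By Eq. (10), $C_n<0$ for $n\ge7$, while

$$\begin{aligned}
C_0&=20\epsilon k^2,\qquad C_1=\epsilon k(40k-2),\qquad C_2=\epsilon k(14k-4),\\
C_3&=-\epsilon k(12k+3)+28Q^2k,\\
C_4&=-\epsilon k(12k+2)+Q^2(11k^2-64k+2),\\
C_5&=-\epsilon k(12k+\tfrac74)+Q^2(22k^2-\tfrac{67}2k-\tfrac{16}3),\\
C_6&=-\epsilon k(12k+\tfrac32)+Q^2(\tfrac{15}2k^2-\tfrac{29}3k-\tfrac53).
\end{aligned}$$

The sequence begins with a positive term and ends with negative ones. More than three sign changes would require three separate blocks of positive terms.

If $k\le2/7$, only $C_0,C_1,C_3,C_4$ can be positive, which gives at most two blocks. If $k>2/7$, then $C_0,C_1,C_2>0$, and three blocks would require $C_4>0>C_5$. This is impossible, because

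$$C_5-C_4=\tfrac14\epsilon k+Q^2\big(11k^2+\tfrac{61}2k-\tfrac{22}3\big)>0 .$$

Hence $\#Z\le3$ and $\#R\le7$.

#### 2. Case $2bQ\ge1$

Here we use a maximum principle for the operator

$$\mathcal L=D(D-4)+9c^2w^2,\qquad D=c\,\frac{d}{dc}.$$

Eq. (8) can be written as

$$Z/Q^2=(1-\beta^{-1})(k^2a_2+ka_1)+\beta^{-1}(k^2z_2+kz_1)+a_0 ,\tag{14}$$

in which all weights are non-negative. We claim that $\mathcal L(F/w)<0$ on $0<c<1$ for each of $F=a_2,z_2,a_0,a_1,z_1$.

*The function $a_2$.* Eq. (11) gives $D(D-4)(a_2/w)=-128c^2-\cdots$, and we know that $a_2<0$.

*The function $z_2$.* Eq. (11) gives $D(D-4)(z_2/w)\le-108c^6w^2$, whereas $9c^2w^2(z_2/w)<99c^6w^2$.

*The function $a_0$.* We have

$$D(D-4)\frac{a_0}{w}=-\frac{28c^5(5+2c)}{3(1+c)^4}.$$

This suffices for $c\ge1/3$, where $a_0<0$. For $c<1/3$ the right-hand side is less than $-14c^5$, whereas $9c^2w^2(a_0/w)<18c^6w^2<7c^5$.

*The functions $a_1$ and $z_1$.* Differentiation gives

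$$(D-4)\frac{a_1}{w}=\frac{cw^3}{3(1+c)^2}\big(-36-72c-66c^2-60c^3+576c^4+92c^5-464c^6\big).$$

Differentiating again, and using $z_1/w=a_1/w-4c$, we obtain

$$\mathcal L\frac{a_1}{w}=\frac{cw^5\,\Pi}{3(1+c)^2},\qquad
\mathcal L\frac{z_1}{w}=\frac{cw^5}{3(1+c)^2}\Big[\Pi+\frac{36(1+c)^2(1-4c^2)}{w^3}\Big],\tag{15}$$

where

$$\begin{aligned}\Pi={}&-36-72c-90c^2-108c^3+3570c^4-2712c^5\\&-5970c^6+4112c^7+3376c^8-1440c^9-720c^{10}.\end{aligned}$$

For $c\ge1/2$ it is enough to show that $\Pi<0$. Put $c=(1+2v)/(2+2v)$ with $v\ge0$. Then

$$\begin{aligned}-64(1+v)^{10}\,\Pi={}&1351+8032v+15332v^2+14304v^3+65290v^4+263192v^5\\&+484848v^6+461728v^7+230912v^8+56192v^9+5760v^{10}>0 .\end{aligned}$$

For $c\le1/2$ it is enough to show that $\Pi+36(1+c)^2(1-4c^2)<0$. Divided by $c^2$, this polynomial is

$$3426c^2-(396c+2712c^3)-198-c^4(5970-4112c-3376c^2+1440c^3+720c^4).$$

The last bracket is at least 3070. The inequality between arithmetic and geometric means gives $396c+2712c^3\ge2072c^2$ and $198+3070c^4\ge1559c^2$. Since $2072+1559>3426$, the claim is proved.

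It follows from Eq. (14) that $\mathcal L(Z/w)<0$. The positive function $\psi=c^4(1-c^2)$ satisfies $\mathcal L\psi=-3c^6$. Write $Z/w=\psi\chi$. At a critical point of $\chi$ we then have

$$\psi\,D^2\chi<3c^6\chi .$$

Thus every critical point with $\chi\le0$ is a non-degenerate maximum.

In particular $\chi>0$ strictly between any two distinct zeroes, since otherwise it would have a non-positive interior minimum. So there are at most two distinct zeroes. A multiple zero is a non-degenerate maximum, hence it is double and cannot be accompanied by another zero. We conclude that $\#Z\le2$ and $\#R\le6$. No condition on $M$ has been used in either case, so statement 1 is proved.

We turn to statement 2. With two horizons, $R<0$ near $r=0$ and $R(r_-)\ge0$. At least one of the six possible zeroes therefore lies in $(0,r_-]$, and $n_+\le5$.

With one horizon we have $M\ge M_m$, and by Eq. (9) it suffices to show that $\#J\le2$.

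- If $\beta=1$, then $Z$ is positive for small $r$ by Eq. (13) and negative for large $r$ by Eq. (12). So $\#Z$ is odd, and hence equal to 1.
- If $\beta>1$, then $Z(0)=20(1-\beta)k^2<0$. By Eq. (7), $J/N$ starts from a non-positive value and decreases, so it has a critical point before its first zero. Three zeroes of $J$ would give three zeroes of $Z$, which is impossible.

This proves statement 2.

### E. Orbits behind the inner horizon

For $r\le r_-$ we have $\mathcal M\le r/2$ and $Q^2\ge1/(2\eta)$. Inserting these bounds in Eq. (6) gives

$$J\ge\frac{rc}{3\eta(1+c)}\Big[kw(4+c-2c^2)+\frac{c(1+2c)}{1+c}\Big]>0 .$$

Hence $U'''>0$ for $x\ge x_-$, and $n_-\le3$.

Suppose now that $n_-=3$. In $x>x_-$ the increasing function $U''$ has a zero, and the convex function $U'$ has two. Together with $P(x_-)=0$, this gives

$$U(x_-)\le0,\qquad U'(x_-)\ge0,\qquad U''(x_-)\le0 .\tag{16}$$

To carry this information outside the black hole, we first show that

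$$\Delta''(x)<\Delta''(x_-)\qquad\text{for }0<x<x_- .\tag{17}$$

The sign of $\Delta'''$ is that of $J/N$ at $k=0$. As $r$ grows, this function starts from $M_m-M>0$, increases, and then decreases, following the sign of $a_0$. As $x$ grows, $\Delta'''$ can therefore change sign only from negative to positive, and it is enough to compare the two endpoints. Eq. (2) gives

$$\Delta''=\frac{2\beta}{1+c}-\frac2r\,\partial_r\Delta .$$

This tends to $\beta$ as $x\to0$. It exceeds $\beta$ at $r_-$, where $\partial_r\Delta\le0$. Eq. (17) follows.

Take any $r>r_+$ and put $\xi=x-x_-<0$. The factor $\nu=1+k/r^2$ is non-decreasing in $x$, and $\Delta'(x_-)\ge0$. Taylor's formula and Eq. (17) give

$$P(x)\le\nu(x_-)\Delta(x)<\nu(x_-)\big[\Delta'(x_-)\xi+\tfrac12\Delta''(x_-)\xi^2\big]\le P'(x_-)\xi+\tfrac12P''(x_-)\xi^2 .$$

Subtracting the quadratic $\lambda^2$ and using Eq. (16), we find

$$U(x)<U(x_-)+U'(x_-)\xi+\tfrac12U''(x_-)\xi^2\le0 .$$

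Thus $n_+=0$, which proves statement 3.

### F. Large horizons

Let $r_+^4\ge10/3$. By Eq. (12), $J/N$ increases strictly with $x$ on $(0,x_+)$. Once $U'''$ vanishes, it is therefore positive up to the horizon.

If $n_+\ge4$, Rolle's theorem provides points $x_3\le x_2\le x_1\le x_0<x_+$ with $U^{(j)}(x_j)=0$. Integrating three times gives $U(x_+)>0$. This contradicts $U(x_+)=-\lambda^2$, so $n_+\le3$.

Suppose instead that $r_+<r_*:=(10/3)^{1/4}$. Then $\beta\eta(r_*)<1$, which gives $bQ=Q^2<1.96$. Moreover, $\Delta(r_*)>0$ and $\eta<1/(2r^2)$ give

$$M<\frac{r_*}{2}+\frac{Q^2}{2r_*}<1.41,$$

so that $bM=QM<2$. This proves statement 4.

## V. Construction of the orbits

### A. The new configurations

All six new configurations arise near the marginal solution $\beta=1$, $M=M_m=\omega/3$. Its metric function is

$$\Delta_0=\frac1r\int_0^r(1-\eta)\,ds=\frac{r^2}{3}+O(r^4).$$

Let $y=\omega-x=r+O(r^5)$ and $\lambda_0=E-e\omega$, and define

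$$S=\sqrt P-\lambda=\sqrt P-\lambda_0-ey .$$

We shall take $e>0$ and $\lambda_0>0$. Then the exterior orbits are future directed, $R$ does not vanish on a horizon, and $R$ has the sign of $-S$ for $r\ge r_+$. In particular $S(r_+)<0$.

For the marginal solution,

$$\sqrt{\Delta_0}-\frac y\omega=
\begin{cases}\Big(\dfrac1{\sqrt3}-\dfrac1\omega\Big)r+O(r^3),& r\to0,\\[8pt]
\Big(\dfrac1\omega-\dfrac\omega3\Big)\dfrac1r+O(r^{-2}),& r\to\infty .\end{cases}$$

Since $\omega^2>3$, this function is positive at some $r_1$ and negative at some $r_2>r_1$. Fix $e\ne1/\omega$ close enough to $1/\omega$ that $\sqrt{\Delta_0}-ey$ has the same two signs. By continuity,

$$S(r_1)>0,\qquad S(r_2)<0,\qquad \operatorname{sgn}S(\infty)=\operatorname{sgn}(1-e\omega)\tag{18}$$

for all $(\beta,M,k,\lambda_0)$ near $(1,\omega/3,0,0)$. The last sign is at our disposal. By Eq. (2) and convexity, $r_+\to0$ as a black hole approaches the marginal solution.

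#### 1. Four and five turning points

We first keep the marginal solution and fix a small $k>0$, so that $\sqrt P=\sqrt{k/3}+O(r^2)$. For $\lambda_0=\sqrt{k/3}$ we have $S=-er+O(r^2)$, and so $S(r_b)<0$ at some $r_b<r_1$. Lowering $\lambda_0$ slightly preserves this inequality and makes $S(r_a)>0$ at some $r_a<r_b$.

Now take $\beta$ slightly above 1. Choose either $M_{ex}\le M<M_m$, which gives two horizons, or $M$ slightly above $M_m$, which gives one. Both are small perturbations, because $M_{ex}$ and $M_m$ tend to $\omega/3$ as $\beta\to1$. The signs of $S$ at

$$r_+<r_a<r_b<r_1<r_2<\infty$$

are then $-,+,-,+,-,\pm$.

If $e<1/\omega$ there are five sign changes, and statement 2 gives $n_+=5$. If $e>1/\omega$ there are four, and since $n_+$ is even and at most five, $n_+=4$. In both cases all the zeroes are simple. With two horizons, statement 3 gives $n_-=1$.

#### 2. Six and seven turning points

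Let $\beta=1-\epsilon$, with any sufficiently small fixed $\epsilon>0$, and let $M=M_m+\mu$. Eq. (2) becomes

$$\Delta=\epsilon-\frac{2\mu}{r}+\beta\Delta_0 .$$

For small $\delta>0$ choose

$$\mu=11e\sqrt\epsilon\,\delta^2,\qquad k=\frac{12e\,\delta^3}{\sqrt\epsilon},\qquad \lambda_0=\sqrt\epsilon-6e\delta .\tag{19}$$

Then Eq. (18) holds, and there is one horizon, with $r_+<2\mu/\epsilon=O(\delta^2)$. At $r=\delta s$, with $s>0$ fixed,

$$\sqrt P=\sqrt\epsilon+e\delta\Big(\frac6{s^2}-\frac{11}{s}\Big)+O(\delta^2),$$

and therefore

$$S=-e\delta\,\frac{(s-1)(s-2)(s-3)}{s^2}+O(\delta^2).\tag{20}$$

For small $\delta$, the signs of $S$ at

$$r_+<\tfrac12\delta<\tfrac32\delta<\tfrac52\delta<\tfrac72\delta<r_1<r_2<\infty$$

are $-,+,-,+,-,+,-,\pm$. By statement 1 and parity, $R$ has exactly seven simple zeroes if $e<1/\omega$, and exactly six if $e>1/\omega$.

### B. The remaining configurations

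Take a black hole of either type with $bQ\ge2$, so that $n_+\le3$, and a neutral particle, so that $U=P-E^2$.

For $k=0$ we have $P=\Delta$. Since $\partial_r(r^2\partial_r\Delta)=r\,\partial_r^2(r\Delta)>0$, we have $\partial_r\Delta>0$ outside $r_+$ and $\partial_r\Delta<0$ inside $r_-$. Thus $E>1$ gives $n_+=0$ and $0<E<1$ gives $n_+=1$, with $n_-=1$ if there are two horizons.

For large $k$, the function $P$ exceeds 2 somewhere outside $r_+$ and tends to 1 from below at infinity. Then $E^2=3/2$ gives $n_+=2$, and $E$ slightly below 1 gives $n_+=3$. With two horizons, $n_-=1$ by statement 3.

Finally, take any black hole with two horizons and any $k\ge0$. Fix $x_-<x_a<x_b<\omega$, and choose $E$ and $e$ so that $\lambda=e(x_a-x)$ with $e$ large. Then $U$ is negative at $x_-$, positive at $x_a$, negative at $x_b$ and positive near $\omega$. By statement 3, $(n_-,n_+)=(3,0)$. This completes the proof of the theorem.

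## VI. Conclusions

We have determined all regular radial orbit configurations of massive dyonic particles in the EBI black hole. The similarity with the Schwarzschild and RN cases observed in [9] holds, as far as the list of orbits is concerned, whenever $r_+^4\ge10Q^2/3b^2$. Small black holes admit six further configurations. Any configuration with five or more turning points is beyond the reach of a quartic approximation of $R$.

The new orbits do not need large test charges. In our examples with a purely electric black hole, the charge-to-mass ratio is close to $\sqrt2/\omega\approx0.76$. Those with $n_+=4$ or $6$ have $E>1$, so they contain bound orbits outside the horizon whose energy exceeds the rest energy.

The same count applies to circular orbits, which are the critical points of $V_{eff}=ex+\sqrt P$. We have $4P^{3/2}V_{eff}''=2PP''-P'^2$, and the derivative of the right-hand side is $2PP'''$. Since $\#J\le4$, there are at most six critical points outside the horizon for given $e$ and $k$, and at most three are minima. The example of Eq. (19) with $e<1/\omega$ has three stable circular orbits, so this bound is also sharp.

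The condition in statement 4 is only sufficient. We have not located the exact boundary, in the $(bM,bQ)$ plane, of the region where each new configuration occurs. For naked singularities we have proved the bound of seven but have not listed the configurations.
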